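\documentclass[12pt,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\DD}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HML}{HML}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
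\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ev}{ev}

\title{Heller triangulations from weak Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"unzer constructed a Heller triangulation, and with it a notion of $n$-triangle for every $n$, on the stable category of a Frobenius category. We construct one from a $3$-cochain that has to be a cocycle only modulo a bimodule which pretriangles do not see. This covers all algebraic and all topological triangulated categories, and every category with a universal Toda bracket. It covers strictly more: over every field, we obtain a Hom-finite Heller triangulated category that has no universal Toda bracket. Finally, for every $n\ge 2$ we find Heller triangulations on one and the same stable category that agree up to level $n$ and differ at level $n+1$. This answers a question of K\"unzer.
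\end{abstract}

{\footnotesize\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

\subsection{The starting point}

Let $\C$ be a weakly abelian category with an automorphism $\T$. An \emph{$n$-pretriangle} is a diagram in $\C$ on the strip $\bar\Delta_n^\#$, made of weak squares, with zeroes on the boundary. For $n=2$, this is an acyclic complex. On the stable category of $n$-pretriangles, i.e.\ modulo split ones, we may shift the diagram (outer shift) or apply $\T$ to its entries (inner shift). A \emph{Heller triangulation} is a family $\vartheta=(\vartheta_n)_{n\ge0}$ of isomorphisms from the outer to the inner shift, compatible with periodic monotone maps and with folding \cite[Def.~1.5]{K}. Its component $\vartheta_2$ is the parameter by which \textsc{Heller} \cite{He} classified Puppe triangulations. The further components single out octahedra and their higher analogues.

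The main theorem of \textsc{K\"unzer} \cite[Cor.~4.7, 4.9]{K} provides a Heller triangulation on the stable category of a Frobenius category. It also states that exact functors preserving bijectives induce strictly exact functors.

We ask how much of the Frobenius category is needed for this, and whether finitely many of the $\vartheta_n$ determine the rest.

\subsection{Brackets}
\label{SecBrackets}

Let $D$ be a bimodule over $\C$. A \emph{$q$-cochain} assigns to composable morphisms $f_1,\dots,f_q$, leading from $U_0$ to $U_q$, an element of $D(U_0,U_q)$, which is zero if some $f_i$ is zero. No additivity is required. The differential $\delta$ is given by Hochschild's formula. We write $\C^-:=\C(-,\T^{-1}-)$.

A \emph{universal Toda bracket} for a Puppe triangulation on $(\C,\T)$ is a $3$-cocycle $u$ with values in $\C^-$ such that
\begin{equation}
\label{EqToda}
u(f,g,h)\;\equiv\;1_U \quad\text{modulo}\quad f\cdot\C^-(V,\T U)+\C^-(U,W)\cdot h
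\end{equation}
for each distinguished triangle $U\xrightarrow{f}V\xrightarrow{g}W\xrightarrow{h}\T U$.

The homotopy category of a stable model category has one, namely the characteristic cocycle of its track category, whose values represent the triple Toda brackets \cite{BD}; cf.\ \cite{BM,Mu}. For a pretriangulated dg category, choose cocycles $s(f)$ representing the morphisms $f$, and homotopies $s(f,g)$ with boundary $s(f)s(g)-s(fg)$, zero whenever an argument is zero. Then the class of
\begin{equation}
\label{EqMassey}
s(f)s(g,h)-s(fg,h)+s(f,gh)-s(f,g)s(h)
\end{equation}
is a universal Toda bracket, and dg functors preserve it up to a coboundary. In both cases, we fix the overall sign so that (\ref{EqToda}) holds.

We weaken the cocycle condition. A bimodule $Z$ is \emph{negligible} if its third and fourth cohomology vanish on every pretriangle. For instance, $\Hom_K(H-,H-)$ is negligible if $H$ is a homological functor to vector spaces over a field $K$. A \emph{weak cocycle} consists of a negligible bimodule $Z$, a morphism $\varphi\colon Z\to\C^-$, a $4$-cocycle $z$ with values in $Z$, and a $3$-cochain $u$ with values in $\C^-$ such that
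\[
\delta u\;=\;\varphi(z)\;.
\]
It induces a morphism between the two shifts on acyclic complexes. If that morphism is invertible up to homotopy, we speak of a \emph{weak bracket}. Details are in \S\ref{SecWeak}.

\subsection{Results}

\begin{ThA}
Let $\C$ be a weakly abelian category with an automorphism $\T$.
\begin{itemize}
\item[\rm(1)] A weak bracket on $(\C,\T)$ determines a Heller triangulation.
\item[\rm(2)] A subexact functor that commutes with the shifts and preserves the weak brackets is strictly exact.
\item[\rm(3)] A universal Toda bracket for a Puppe triangulation is a weak bracket, with $Z=0$. The resulting $2$-triangles are the given distinguished triangles.
\end{itemize}
\end{ThA}

Applied to the dg category of acyclic complexes of bijectives in a Frobenius category, this gives both assertions of K\"unzer's theorem. It applies equally to stable model categories. Moreover, the passage from cocycles to weak cocycles yields new categories.

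\begin{ThB}
Let $k$ be a field. There is a Hom-finite $k$-linear category with split idempotents and with a weak bracket, whose Verdier triangulation has no universal Toda bracket.
\end{ThB}

So this category is Heller triangulated, but it is not a full triangulated subcategory of the stable category of a Frobenius category or of the homotopy category of a stable model category. All higher triangles together do not suffice to produce even the first Postnikov invariant of a model.

\begin{ThC}
Let $k$ be a field, and let $n\ge2$. There is a Frobenius category with Hom-finite $k$-linear stable category $(\C,\T)$ such that the following holds. Every Heller triangulation $\vartheta$ on $(\C,\T)$ is the member $\vartheta^0$ of a family of Heller triangulations $(\vartheta^\lambda)_{\lambda\in k}$ with $\vartheta^\lambda_m=\vartheta_m$ for $m\le n$, and with pairwise distinct $\vartheta^\lambda_{n+1}$.
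\end{ThC}

The case $n=2$ answers \cite[Question~1.6]{K} in its stronger form, in which the functor is required to be an identity.

In Proposition~\ref{PropLinear}, we also describe all Heller triangulations on $(\C,\T)$ as families of extension classes. We do not know whether each of them comes from a weak bracket. So the condition in Theorem~A is proven to be sufficient only.

\subsection{Some remarks on earlier work}

Universal Toda brackets are due to \textsc{Baues} and \textsc{Dreckmann} \cite{BD}. The idea of deriving triangles from a cohomology class of degree $3$ is taken from \textsc{Baues} and \textsc{Muro} \cite{BM} and \textsc{Muro} \cite{Mu}; see also the criterion of \textsc{Amiot} \cite{Am}. These works concern the axioms of Puppe and Verdier. The octahedral axiom is now known to be a proper further condition \cite{CIL}, and it is characterised in terms of $\vartheta_2$ in \cite{DM}.

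\textsc{Groth} and \textsc{\v{S}\v{t}ov\'{\i}\v{c}ek} \cite[\S13]{GS} obtain higher triangles in the sense of \textsc{Maltsiniotis} from strong stable derivators. Folding is not among their axioms. We make no assertion about derivators that do not come from a model category.

The triangulated category without models of \textsc{Muro}, \textsc{Schwede} and \textsc{Strickland} \cite{MSS} is studied from the cohomological point of view in \cite{Mu}. The examples of \textsc{Rizzardo} and \textsc{Van den Bergh} \cite{RV} and of \textsc{Zhang} \cite{Zh} rest on obstructions of higher order than the one in Theorem~B. From \cite{RVN,RV} we borrow the idea of placing a Hochschild class on a function field, where triangles cannot detect it.

Starting from K\"unzer's nonisomorphic octahedra \cite{K2}, \textsc{Canonaco} and \textsc{Ornaghi} \cite{CO} construct exact functors that send an octahedron to a nonstandard one. This corresponds to the weaker form of \cite[Question~1.6]{K}, with two different categories and $n=2$.

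The periodicity in Lemma~\ref{LemKappa} is known for preprojective algebras of Dynkin type; cf.\ \cite{ES}. We need an integral cocycle for it that is compatible with all operations. Lemma~\ref{LemLattice}.(1) adapts the fact that the conductor of a curve singularity annihilates its stable category; cf.\ \cite{Es}.

\subsection{Notations and conventions}

\begin{itemize}
\item[(i)] Morphisms are composed from left to right. Functors are written on the left, so that $XY$ means $X\circ Y$ for functors $X$ and $Y$.
\item[(ii)] A \emph{bimodule} $D$ is a biadditive functor, contravariant in the first and covariant in the second variable. We also view it as the functor $V\mapsto D(-,V)$ to the category $\Mod\C$ of contravariant additive functors. We consider $\C$ as a subcategory of $\Mod\C$. Hochschild cohomology, with multilinear cochains, is written $\HH$.
\item[(iii)] For a pointed set $S$, let $\bar\Z S$ be the free abelian group on $S$ modulo the base point.
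\item[(iv)] A \emph{chain of length $r$} is a diagram $U_1\to\dots\to U_r$. The \emph{interval} $U_{[i,j]}$ is the chain with entries $U$, linked by identities, at positions $i,\dots,j$, and zero elsewhere.
\item[(v)] Further terminology is that of \cite{K}, from which we use the following facts.
\begin{itemize}
\item[(K1)] Each chain of length $n$ is the base of an $n$-pretriangle. Taking bases is an equivalence from the stable category of $n$-pretriangles to chains modulo split chains. A pretriangle with split base is split \cite[Lem.~1.4, Prop.~2.4, 2.6]{K}. Split chains are summands of finite sums of intervals \cite[\S A.6.2]{K}.
\item[(K2)] With the pointwise split exact sequences, the $n$-pretriangles form a Frobenius category. Its bijectives are the split pretriangles. These are the summands of pointwise finite sums of extended intervals \cite[Rem.~5.3, Prop.~5.5]{K}.
\item[(K3)] Two $n$-triangles with the same base are isomorphic. If idempotents split, the $2$-triangles of a Heller triangulation form a Verdier triangulation \cite[Lem.~3.4, Prop.~3.6]{K}.
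\end{itemize}
\end{itemize}

\section{Heller triangulations as families of extensions}

\subsection{The mesh category and the operations}

Let $n\ge0$ and $N:=n+1$. Identify $\bar\Delta_n$ with $\Z$, the shift being $a\mapsto a+N$. Write $(a,b)$ for the vertex $b/a$ of the strip, and let $\sigma(a,b):=(b,a+N)$.

Let $\Pi=\Pi_n$ be the $\Z$-linear category of the strip, modulo its boundary. Its objects are the $(a,b)$ with $a<b<a+N$. For $v=(a,b)$ and $w=(c,d)$, the group $\Pi(v,w)$ is free on a generator $[v,w]$ if
\[
a\le c<b\le d<a+N\;.
\]
Otherwise it is zero, and we put $[v,w]:=0$. Let $\B_n$ be the category of finite formal sums of objects of $\Pi_n$.

A diagram on the strip that vanishes on the boundary is an additive functor $X$ on $\Pi_n$, or on $\B_n$. Its outer shift is $X\sigma$, and its inner shift is $\T X$. The extended intervals are the diagrams $U\otimes\Pi(w,-)$.

Restriction and folding have the form $X\mapsto XY$ for additive functors $Y\colon\Pi_m\to\B_n$ with $Y\sigma=\sigma Y$. We call the following functors the \emph{operations}.
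\begin{itemize}
\item For a periodic monotone map $p\colon\bar\Delta_m\to\bar\Delta_n$, let $Y_p(a,b):=(p(a),p(b))$. Boundary vertices are read as zero.
\item The folding $Y_{\mathfrak f}\colon\Pi_{r+1}\to\B_{2r+1}$ is as follows \cite[\S1.2.2]{K}. Denote one period of $\bar\Delta_{r+1}$ by $\rho<0<\dots<r$. For $0\le\alpha\le r$, let $\alpha':=\alpha+r+1$ and $\alpha'':=\alpha+2r+2$. Then
\[
Y_{\mathfrak f}(\rho,\alpha)=(\alpha,\alpha')\;,\qquad
Y_{\mathfrak f}(\alpha,\beta)=(\alpha',\beta')\oplus(\beta,\alpha'')\quad\text{for }\alpha<\beta\;.
\]
The nonzero components of the structure maps are generators, with a minus sign on $(\beta,\alpha'')\to(\alpha',\alpha'')$. All this is continued by $\sigma$.
\end{itemize}

\begin{Lemma}
\label{LemOp}
\leavevmode
\begin{itemize}
\item[\rm(1)] If $p$ is surjective and $n\ge2$, then $\End Y_p=\Z$.
\item[\rm(2)] If $r\ge1$, then $\End Y_{\mathfrak f}=\Z$, and $\B_{2r+1}(\sigma^{-1}Y_{\mathfrak f}v,\,Y_{\mathfrak f}v)=0$ for every $v$.
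\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). An endomorphism consists of integers, one for each $v$ with $Y_pv\ne0$, which agree along nonzero structure maps. The vertices over a given object of $\Pi_n$ form a rectangle linked by identities. Each arrow of $\Pi_n$ lifts, and $\Pi_n$ is connected.

Ad (2). The defining inequalities show that there is no nonzero morphism between $(\alpha',\beta')$ and $(\beta,\alpha'')$, in either direction. So an endomorphism consists of one integer for each summand. These integers agree, because of the nonzero components
\[
(0,0')\to(\beta,\beta')\;,\quad(\beta,\beta')\to(\alpha',\beta')\;,\quad(\beta,\beta')\to(\beta,\alpha'')\;,\quad(0',1')\to\sigma(0,0')
\]
and their shifts. The same inequalities give $[\sigma^{-1}w,w]=0$ for all $w$, as well as $[\sigma^{-1}(\alpha',\beta'),(\beta,\alpha'')]=0$ and $[\sigma^{-1}(\beta,\alpha''),(\alpha',\beta')]=0$.
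\end{proof}

\subsection{A periodicity cocycle}

Let $n\ge2$ and $\Pi^-:=\Pi(-,\sigma^{-1}-)$. Consider a sequence of generators $v_0\to\dots\to v_q$, where $v_i=(a_i,b_i)$. For $i<j$, define numbers in $\{0,1\}$ by
\[
g_{ij}=1\iff a_j\ge b_i\;,\qquad h_{ij}=1\iff a_j<b_i\text{ and }b_j\ge a_i+N\;,
\]
and $e_{ij}:=1-g_{ij}-h_{ij}$. So $e_{ij}=1$ if and only if $[v_i,v_j]\ne0$. Define a Hochschild $3$-cochain $\kappa=\kappa_n$ with values in $\Pi^-$ by
\[
\kappa(v_0\to v_1\to v_2\to v_3)\;:=\;(h_{13}-h_{02})\,[v_0,\sigma^{-1}v_3]\;.
\]

\begin{Lemma}
\label{LemKappa}
The cochain $\kappa$ is a cocycle. Its class has infinite order. It is the class of an exact sequence of bimodules
\[
0\to\Pi^-\to P_2\to P_1\to P_0\to\Pi\to0
\]
in which each $P_i$ is a pointwise finite sum of bimodules $\Pi(-,v)\otimes\Pi(w,-)$.
\end{Lemma}

\begin{proof}
To evaluate $\delta\kappa$ on $v_0\to\dots\to v_4$, we may assume that $[v_0,\sigma^{-1}v_4]\ne0$, i.e.
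\begin{equation}
\label{EqIneq}
a_0\le b_4-N<b_0\le a_4<a_0+N\;.
\end{equation}
Then $[v_1,\sigma^{-1}v_4]\ne0$ if and only if $g_{14}=1$ and $b_4\ge a_1+N$. The latter inequality holds whenever $h_{13}$ or $h_{24}$ is nonzero. The situation for $[v_0,\sigma^{-1}v_3]$ is analogous. So the coefficient of $[v_0,\sigma^{-1}v_4]$ in $\delta\kappa$ is
\[
g_{14}(h_{24}-h_{13})-e_{02}(h_{24}-h_{03})+e_{13}(h_{14}-h_{03})-e_{24}(h_{14}-h_{02})+g_{03}(h_{13}-h_{02})\;.
\]
The terms containing $g_{03}$ or $h_{03}$ add up to $h_{13}-h_{02}$. This is clear if $g_{03}=1$. If $h_{03}=1$, use $g_{02}=g_{13}=0$. If $e_{03}=1$, use $h_{02}=h_{13}=0$. Likewise, the terms containing $g_{14}$ or $h_{14}$ add up to $h_{24}-h_{13}$. The total is therefore
\[
h_{24}(1-e_{02})-h_{02}(1-e_{24})\;=\;h_{24}\,g_{02}-h_{02}\,g_{24}\;.
\]
If the first product on the right were nonzero, then $b_4\ge a_2+N\ge b_0+N$. If the second were, then $a_4\ge b_2\ge a_0+N$. Both contradict (\ref{EqIneq}). So $\delta\kappa=0$.

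For $w=(c,d)$, let $\tau w:=(c-1,d-1)$. The category $\Pi$ is presented by the unit steps as arrows, with one mesh relation from $\tau w$ to $w$ for each $w$. This presentation gives the usual exact sequence $P_2\to P_1\to P_0\to\Pi\to0$. The summands of $P_0$, $P_1$, $P_2$ belong to the pairs $(w,w)$, to the arrows, and to the pairs $(\tau w,w)$, respectively. Let $L$ be the kernel of $P_2\to P_1$. All terms are projective on either side, hence so is $L$.

Let $S_w$ denote $\Z$, concentrated at $w$. Then $L\otimes_\Pi S_w$ is the kernel of
\[
\Pi(-,\tau w)\;\to\;\Pi(-,(c-1,d))\oplus\Pi(-,(c,d-1))\;.
\]
A generator $[(a,b),\tau w]$ is in the kernel if and only if $a=d-N$ and $b=c$. Hence $L\otimes_\Pi S_w\cong S_{\sigma^{-1}w}\cong\Pi^-\otimes_\Pi S_w$.

The class of $\kappa$ is given by a morphism $L\to\Pi^-$. Consider
\[
\bigl(\sigma^{-1}w\to\tau w\to(c,d-1)\to w\bigr)\;-\;\bigl(\sigma^{-1}w\to\tau w\to(c-1,d)\to w\bigr)\;,
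\]
omitting a term that meets the boundary. This is a cycle in the bar complex for $\Tor_3^\Pi(S_{\sigma^{-1}w},S_w)$. We have $h_{02}=0$ in the first term and $h_{02}=1$ in the second. We have $h_{13}=1$ precisely if the second term is omitted. So $\kappa$ takes the value $1$ on this cycle, and its class has infinite order. Moreover, $L\to\Pi^-$ becomes an isomorphism after tensoring with any $S_w$. As both bimodules are one-sidedly projective and the arrow ideal is nilpotent, it is an isomorphism.
\end{proof}

We extend Hochschild cochains from $\Pi_n$ to $\B_n$ by matrix multiplication. For an operation $Y$, we may pull back $\kappa_n$ or push forward $\kappa_m$. This gives classes $Y^*\kappa_n$ and $Y_*\kappa_m$ in $\HH^3\bigl(\Pi_m,\B_n(Y-,Y\sigma^{-1}-)\bigr)$.

\begin{Lemma}
\label{LemKappaOp}
Let $m,n\ge2$. We have $Y^*\kappa_n=Y_*\kappa_m$ if $Y=Y_p$ with $p$ injective or surjective, and if $Y=Y_{\mathfrak f}$.
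\end{Lemma}

\begin{proof}
An injective $p$ preserves and reflects the inequalities used to define $\kappa$. So the equality holds for the cochains.

In the other cases, the cohomology group is a quotient of $\End Y=\Z$, generated by $Y_*\kappa_m$; cf.\ Lemmata~\ref{LemKappa} and~\ref{LemOp}. Write $Y^*\kappa_n=\lambda\,Y_*\kappa_m$.

A surjective $p$ has an injective section $i$. From $Y_pY_i=1$ and the first case, we get $\kappa_n=\lambda\kappa_n$ in cohomology. So $\lambda=1$.

For the folding, define a surjection $p\colon\bar\Delta_{2r+1}\to\bar\Delta_{r+1}$ by $\alpha\mapsto\rho$ and $\alpha'\mapsto\alpha$. Then $Y_p$ annihilates the summands $(\beta,\alpha'')$, and $Y_pY_{\mathfrak f}=1$. By the second case, $\kappa_{r+1}=\lambda\kappa_{r+1}$ in cohomology. So $\lambda=1$.
\end{proof}

\subsection{Heller classes}

Let $\C$ be additive, let $D$ be a bimodule over $\C$, and let $X,X'\colon\Pi_n\to\C$ be additive functors. By the bar resolution,
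\[
H^q(X,X';D)\;:=\;\Ext^q(X,DX')\;=\;\HH^q\bigl(\Pi_n,D(X-,X'-)\bigr)\;,
\]
where $\Ext$ is taken in the category of additive functors $\Pi_n\to\Mod\C$. For $n\le1$ and $q>0$, this group is zero. Precomposition with an operation $Y$ is exact, so it induces a map $Y^*$ on these groups.

For $n\ge2$, Lemma~\ref{LemKappa} gives a pointwise split exact sequence
\begin{equation}
\label{EqRes}
0\to X\sigma^{-1}\to X\otimes_\Pi P_2\to X\otimes_\Pi P_1\to X\otimes_\Pi P_0\to X\to0
\end{equation}
whose three middle terms are projective. So $g\mapsto[X(\kappa)\,g]$ is a surjection from $\Hom(X\sigma^{-1},DX')$ to $H^3(X,X';D)$. Its kernel consists of the morphisms that extend to $X\otimes_\Pi P_2$.

From now on, let $\C$ be weakly abelian, with an automorphism $\T$.

\begin{Lemma}
\label{LemExt}
For $n$-pretriangles $X$ and $X'$, there is a natural isomorphism
\[
\underline{\Hom}(X\sigma^{-1},\T^{-1}X')\;\cong\;H^3(X,X';\C^-)\;,
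\]
where the left hand side is taken in the stable category. It commutes with the operations, and with subexact functors that commute with the shifts.
\end{Lemma}

\begin{proof}
For $n\le1$, both sides vanish. Let $n\ge2$. The pretriangle $X\otimes_\Pi P_2$ is split by (K2). A morphism to an extended interval amounts to its component at the last vertex of that interval. So morphisms to split pretriangles extend along pointwise coretractions. Hence the kernel just described consists precisely of the morphisms that factor over a split pretriangle.

Compatibility with functors is clear from the formula. Compatibility with the operations follows from Lemma~\ref{LemKappaOp}, as each periodic monotone map is a surjection followed by an injection.
\end{proof}

\begin{Definition}
A \emph{Heller class} with values in $D$ is a family of elements $c_X\in H^3(X,X;D)$, where $X$ runs over the $n$-pretriangles for all $n$, which is natural in $X$ and satisfies $c_{XY}=Y^*c_X$ for all operations $Y$.

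If $D=\C^-$, we read $c_X$ as a stable morphism $X\sigma^{-1}\to\T^{-1}X$. We then call $c$ \emph{invertible} if $c_X$ is invertible for every $2$-pretriangle $X$.
\end{Definition}

\begin{Proposition}
\label{PropLinear}
The rule $\vartheta_X:=(c_{\T X\sigma})^{-1}$ is a bijection from the invertible Heller classes with values in $\C^-$ to the Heller triangulations on $(\C,\T)$. A subexact functor $F$ that commutes with the shifts is strictly exact if and only if the corresponding classes satisfy $F(c_X)=c'_{FX}$ for all $X$.
\end{Proposition}

\begin{proof}
The automorphism $X\mapsto\T X\sigma$ commutes with the operations and with $F$. By Lemma~\ref{LemExt}, it therefore remains to show that for an invertible class $c$, all $c_X$ are invertible.

Form the cone of $c_X$ in the stable category of the Frobenius category in (K2). Restriction along $p\colon\bar\Delta_2\to\bar\Delta_n$ is exact and preserves bijectives, so it commutes with cones. Hence all these restrictions of our cone are split. In particular, each morphism in its base is split. By (K1), the cone is split, i.e.\ stably zero.
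\end{proof}

Suppose that $X$ is periodic, i.e.\ $X\sigma=\T X$. Then $\T X\sigma=X\sigma^2$ is the restriction of $X$ along the automorphism $a\mapsto a+N$. So $X$ is an $n$-triangle if and only if $c_X=1$.

\section{A weak bracket yields a Heller triangulation}
\label{SecWeak}

\subsection{Weak cocycles}

\begin{Definition}
A bimodule $Z$ over $\C$ is \emph{negligible} if $H^3(X,X;Z)=0$ and $H^4(X,X;Z)=0$ for every pretriangle $X$.

A \emph{weak cocycle} $(\varphi,u,z)$ with values in $D$ consists of a morphism $\varphi\colon Z\to D$ with $Z$ negligible, a $4$-cocycle $z$ with values in $Z$, and a $3$-cochain $u$ with values in $D$, such that $\delta u=\varphi(z)$.

Two weak cocycles are \emph{equivalent} if their morphisms $\varphi$ factor over a common $\psi\colon W\to D$, with $W$ negligible, in such a way that they become cohomologous as cocycles with values in the complex $\Cone\psi$.
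\end{Definition}

Using $X\oplus X'$, we see that $H^q(X,X';Z)=0$ for $Z$ negligible and $q\in\{3,4\}$. Products of negligible bimodules are negligible, and so are their pullbacks along subexact functors.

\begin{Lemma}
\label{LemField}
Let $K$ be a field. Let $H\colon\C\to\Mod K$ be an additive functor that sends a morphism and its weak kernel to an exact sequence. Then $Z:=\Hom_K(H-,H-)$ is negligible.
\end{Lemma}

\begin{proof}
We have $H^q(X,X;Z)=\Ext^q(HX,HX)$, taken in the category of additive functors $\Pi_n\to\Mod K$. Now $HX$ is a pretriangle of vector spaces. So it is split, hence projective by (K2).
\end{proof}

\subsection{The Heller class of a weak cocycle}

Folding uses direct sums and signs, whereas our cochains need not be additive. This is the difficulty in the following proposition.

\begin{Proposition}
\label{PropClass}
A weak cocycle with values in $D$ determines a Heller class $c$ with values in $D$. Equivalent weak cocycles determine the same class.
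\end{Proposition}

\begin{proof}
Let $\mathcal F$ be the abelian category of all functors $\C\to\Mod\C$ that preserve zero morphisms. The inclusion $y\colon\C\to\Mod\C$ has a projective bar resolution in $\mathcal F$, with terms
\[
V\;\mapsto\;\bigoplus_{U_0,\dots,U_q}\C(-,U_0)\otimes\bar\Z\C(U_0,U_1)\otimes\dots\otimes\bar\Z\C(U_q,V)\;.
\]
Morphisms from this resolution to a bimodule are our cochains; cf.\ \cite{JP}. So $(u,z)$ is a morphism $y\to(\Cone\varphi)[3]$ in the derived category of $\mathcal F$.

Precomposition with an $n$-pretriangle $X$ is an exact functor from $\mathcal F$ to diagrams on the strip that vanish on the boundary, and it is natural in $X$. We obtain a natural class in $H^3(X,X;\Cone\varphi)$. As a Hochschild cocycle, it is the value of $(u,z)$ on the images of the generators of $\Pi_n$. Since $Z$ is negligible,
\[
H^3(X,X';D)\;\to\;H^3(X,X';\Cone\varphi)
\]
is bijective. This defines $c_X$, naturally in $X$. It depends only on the equivalence class. Compatibility with the operations $Y_p$ holds by construction.

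It remains to treat $Y=Y_{\mathfrak f}\colon\Pi_{r+1}\to\B:=\B_{2r+1}$, where we may assume $r\ge1$. Extend $X$ additively to $\B$, and let $E$ be the pullback of $\Cone\varphi$ to $\B$. Let $Q\to\B$ be the augmented complex of bimodules from Lemma~\ref{LemML}. The pullback of $(u,z)$ is a chain map $t\colon Q\to E[3]$.

Let $Y'\colon\Pi_m\to\B$ be any additive functor. Applying $Y'$ to sequences of generators maps the bar resolution of $Y'$ to $QY'$. In the derived category of additive functors $\Pi_m\to\Mod\B$, this is a section $s_{Y'}\colon Y'\to QY'$ of the augmentation. The class of $XY'$ is $s_{Y'}\cdot(tY')$.

Let $I\colon\Pi_{2r+1}\to\B$ be the inclusion. Then $c_{XY}$ is given by $s_Y\cdot(tY)$, and $Y^*c_X$ is given by $(s_IY)\cdot(tY)$. The homology of $E[3]$ lies in homological degrees $3$ and $4$. So $t$ factors over the truncation $Q'$ of Lemma~\ref{LemML}. By that lemma, the difference of our two sections, considered as a morphism $Y\to Q'Y$, comes from $\Ext^3(Y,Y\otimes\Z/2)$. By (\ref{EqRes}), this group is a quotient of $\Hom(Y\sigma^{-1},Y\otimes\Z/2)$. The latter vanishes by Lemma~\ref{LemOp}.(2).
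\end{proof}

\subsection{Proof of Theorem A}

\begin{Definition}
A \emph{weak bracket} on $(\C,\T)$ is a weak cocycle with values in $\C^-$ whose Heller class is invertible.

Let $F\colon\C\to\C'$ be subexact, commuting with the shifts. Given weak brackets on both sides, we may push the first forward and pull the second back. This gives two weak cocycles on $\C$ with values in $\C'^-(F-,F-)$. If they are equivalent, we say that $F$ \emph{preserves the weak brackets}.
\end{Definition}

Assertions (1) and (2) of Theorem~A follow from Propositions~\ref{PropClass} and~\ref{PropLinear}.

Ad (3). Let $X$ be the periodic $2$-pretriangle of a distinguished triangle $(f,g,h)$, placed on $(0,1)\to(0,2)\to(1,2)\to(1,3)$. On this sequence, $\kappa_2$ takes the value $1$. On $(f,g,h)$, coboundaries take values in $f\cdot\C^-+\C^-\cdot h$. So the component of $c_X$ at $(1,3)$ is congruent to $u(f,g,h)$ modulo this subgroup.

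By (\ref{EqToda}), we may change $c_X$ by a nullhomotopic morphism so that this component is the identity. A morphism of acyclic complexes that vanishes at one position is nullhomotopic; the homotopy is built inductively in both directions, using weak kernels and weak cokernels. So $c_X=1$.

By (K1), every $2$-pretriangle is stably isomorphic to such an $X$. Hence $c$ is invertible, and distinguished triangles are $2$-triangles. The converse follows from (K3).\qed

\subsection{Comparing brackets}

\begin{Lemma}
\label{LemCompare}
Suppose that idempotents split in $\C$. Let $(\varphi,u,z)$ be a weak bracket, and let $u'$ be a universal Toda bracket for the resulting Verdier triangulation. If $fg=0$ and $gh=0$, then
\[
u(f,g,h)\;\equiv\;u'(f,g,h)\quad\text{modulo}\quad f\cdot\C^-+\C^-\cdot h+\Img\varphi\;.
\]
\end{Lemma}

\begin{proof}
The difference $w:=u-u'$ is a cocycle with values in $D:=\Coker\varphi$. Let $(f,i,q)$ be a distinguished triangle. Its Heller class is $1$. Mapping to $D$ and arguing as in the preceding proof, we get $w(f,i,q)\in fD+Dq$.

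Choose $a$ and $b$ with $ia=g$ and $qb=ah$. Modulo $fD+Dh$, the cocycle identities at $(f,i,a,h)$ and at $(f,i,q,b)$ give
\[
w(f,g,h)\;\equiv\;w(f,i,ah)\;=\;w(f,i,qb)\;\equiv\;w(f,i,q)\,b\;\equiv\;0\;.\qedhere
\]
\end{proof}

\section{A Heller triangulated category without a universal Toda bracket}

We deform a category of perfect complexes by a cochain that fails to be a cocycle, the failure being concentrated on a function field. For dg categories, $A_\infty$-categories and twisted complexes, we refer to \cite{Ke1,Ke2}.

\subsection{A cochain and an identity}

Let $R:=k[x_1,\dots,x_4]$, with field of fractions $K$ and partial derivatives $\partial_i$. Let $A$ be the fourth tensor power of the Kronecker category, in the following form. Its objects are the $e\in\{0,1\}^4$. The space $A(e,e')\subseteq R$ is spanned by the monomials $x^\nu$ with $0\le\nu\le e'-e$. We write $\mathbf 0:=(0,0,0,0)$, $\mathbf t:=(1,1,1,0)$ and $\mathbf 1:=(1,1,1,1)$.

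Let $M_\infty:=K\oplus R\,\partial_4$, an $R$-bimodule of differential operators on $K$. The elements $x_1,x_2,x_3$ commute with $M_\infty$. For $m=r_0+r\partial_4$, we have $mx_4-x_4m=r$. Put $\ev(m):=r(0)\in k$. We consider $K$ and $M_\infty$ as bimodules over $A$, with the same value at each pair of objects. The cochain
\[
\gamma(a,b,c)\;:=\;\partial_1(a)\,\partial_2(b)\,\partial_3(c)\;\partial_4\;\in\;M_\infty
\]
satisfies
\begin{equation}
\label{EqGamma}
(\delta\gamma)(a,b,c,d)\;=\;\partial_1(a)\,\partial_2(b)\,\partial_3(c)\,\partial_4(d)\;\in\;K\;.
\end{equation}

Given a $q$-cochain $w$ and a commutative $q$-cube $\Gamma$, let $w(\Gamma)$ be the signed sum of the values of $w$ on the $q!$ maximal paths of $\Gamma$. For $a=(a_1,\dots,a_4)$ with $a_i\in\{1,x_i\}$, let $\Gamma_a$ be the $4$-cube in $A$ whose edges in direction $i$ are $a_i$. Let $\Phi$ be the $3$-cube from $\mathbf 0$ to $\mathbf t$ with edges $x_1,x_2,x_3$. Note that
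\begin{equation}
\label{EqOne}
\ev\gamma(\Phi)\;=\;1\;.
\end{equation}

\begin{Lemma}
\label{LemM0}
There is a finite dimensional quotient $A$-bimodule $M_0$ of $M_\infty$ such that $\ev$ factors over $M_0(\mathbf 0,\mathbf t)$, and such that $\ev w(\Phi)=0$ for every $3$-cocycle $w$ on $A$ with values in $M_0$, additive or not.
\end{Lemma}

\begin{proof}
Let $w$ first be any $3$-cochain with values in $M_\infty$. Denote by $\Gamma_a^{i,j}$ the face $e_i=j$ of $\Gamma_a$. It does not depend on $a_i$. The inner terms of $\delta w$ cancel in pairs, so that
\[
(\delta w)(\Gamma_a)\;=\;\sum_i(-1)^{i-1}\bigl(a_i\,w(\Gamma_a^{i,1})-w(\Gamma_a^{i,0})\,a_i\bigr)\;.
\]
Let $\lambda_i(x_i):=1$, $\lambda_i(1):=-x_i$ and $\lambda(a):=\prod_i\lambda_i(a_i)\in R$. Let $m_i$ be the sum of the elements $\bigl(\prod_{j\ne i}\lambda_j(a_j)\bigr)w(\Gamma_a^{i,0})$ over all choices of the $a_j$ with $j\ne i$. In the $R$-bimodule $M_\infty$, we get
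\[
\sum_a\lambda(a)\,(\delta w)(\Gamma_a)\;=\;\sum_i(-1)^{i-1}(x_im_i-m_ix_i)\;=\;m_4x_4-x_4m_4\;.
\]
The right hand side is a polynomial with constant term $\ev m_4=\ev w(\Phi)$.

Extend the constant term from $R\subseteq K$ to a $k$-linear form $\ell$ on $M_\infty$, and let $\ell_a(m):=\ell(\lambda(a)m)$. Then
\begin{equation}
\label{EqIdentity}
\ev w(\Phi)\;=\;\sum_a\ell_a\bigl((\delta w)(\Gamma_a)\bigr)\;.
\end{equation}
Let $M'\subseteq M_\infty$ be the largest $A$-subbimodule such that $\ev$ vanishes on $M'(\mathbf 0,\mathbf t)$ and all $\ell_a$ vanish on $M'(\mathbf 0,\mathbf 1)$. As $A$ is finite dimensional, so is $M_0:=M_\infty/M'$. Given a cocycle with values in $M_0$, lift it to a cochain with values in $M_\infty$ and apply (\ref{EqIdentity}).
\end{proof}

\subsection{Not quite an $A_\infty$-category}

Let $\Pl_0$ be the dg category of bounded complexes over the additive hull of $A$. Sending each object of $A$ to $K$ gives a dg functor $U\mapsto U_K$ to complexes of $K$-vector spaces.

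Let $\Pl$ be the following homotopy fibre product. An object is a triple $X=(U,V,j)$, where $U\in\Pl_0$, where $V$ is a finite dimensional graded $k$-vector space with zero differential, and where $j\colon V_K\to U_K$ is a quasiisomorphism. A morphism is a triple $(f,g,h)$ with $f\in\Pl_0(U,U')$, $g\in\Hom_K(V_K,V'_K)$ and $h\in\Hom_K(V_K,U'_K)[-1]$. Differential and composition are the usual ones. So in a closed morphism, $h$ is a homotopy between $jf_K$ and $gj'$.

The projection $\Pl\to\Pl_0$ is a quasiequivalence. We embed $A$ in $\Pl$ by $e\mapsto(e,k,1)$ and $f\mapsto(f,f,0)$.

Let $\Pl'\subseteq\Pl$ have the same objects, and those morphisms for which $g$ is defined over $k$. This is the homotopy fibre product of $\Pl_0$ and finite dimensional graded $k$-vector spaces over complexes of $K$-vector spaces. So $\Pl'$ is pretriangulated.

Consider the dg bimodule $Z(X,X'):=\Hom_K(V_K,V'_K)$ over $\Pl$. Applying $\partial_i$ to the matrix entries of the component $g$ is a derivation $\Pl\to Z$. The cup product
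\[
z\;:=\;\partial_1\cup\partial_2\cup\partial_3\cup\partial_4
\]
is a Hochschild cocycle concentrated in arity $4$. It vanishes as soon as one argument lies in $\Pl'$. Here and below, Hochschild cochains of dg categories are $k$-multilinear and normalised at identities, and $d$ denotes their total differential.

\begin{Lemma}
\label{LemEta}
There are a morphism $\varphi\colon Z\to M$ of dg bimodules over $\Pl$ and a Hochschild cochain $\eta$ of total degree $3$ with values in $M$, with the following properties.
\begin{itemize}
\item[\rm(1)] We have $d\eta=\varphi(z)$.
\item[\rm(2)] The cohomology of $M|_A$ is $M_0$, in degree $0$, and $\varphi$ induces the map $K\to M_0$.
\item[\rm(3)] On $A$, the components $\eta_0,\eta_1,\eta_2$ vanish, and $\eta_3$ represents $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
The inclusion $A\to\Pl$ is a derived Morita equivalence. So restriction is an equivalence on derived categories of bimodules, which provides $\varphi$ as in (2). Also, restriction of Hochschild complexes from $\Pl$ to $A$ is a surjective quasiisomorphism.

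The map $\tau^{\le0}(M|_A)\to M_0$ induces a further surjective quasiisomorphism of Hochschild complexes. It sends $\varphi(z)|_A$ to $\delta\gamma$, by (\ref{EqGamma}). So $\gamma$ lifts to a cochain with values in $\tau^{\le0}(M|_A)$ whose differential is $\varphi(z)|_A$. For degree reasons, this lift has no components of arity less than $3$. Extend it to $\Pl$ in the same way.
\end{proof}

We define $\Sl$ as follows. An object is a pair $(X,\varepsilon)$ with $X\in\Pl$ and $\varepsilon\in M^2(X,X)$, such that the boundary of $\varepsilon$ is $-\eta_0(X)$. The morphisms are
\[
\Sl\bigl((X,\varepsilon),(X',\varepsilon')\bigr)\;:=\;\Pl(X,X')\oplus M(X,X')[1]\;.
\]
The elements $\varepsilon$ form a cochain of arity $0$, and $\eta+d\varepsilon$ has no component of arity $0$. Let $\mu$ be the differential and the composition of the trivial extension $\Pl\ltimes M[1]$. Define operations $m=(m_1,m_2,\dots)$ by
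\[
m\;:=\;\mu+\eta+d\varepsilon\;,
\]
where $\eta+d\varepsilon$ is taken to vanish if an argument lies in $M[1]$. Inserting $\eta+d\varepsilon$ into itself gives zero. So the defect in the Stasheff identities is
\begin{equation}
\label{EqDefect}
m\circ m\;=\;\pm\,d(\eta+d\varepsilon)\;=\;\pm\,\varphi(z)\;.
\end{equation}
Hence these identities hold in every arity except $4$. In arity $4$, they hold if one argument lies in $\Sl':=\Pl'\oplus M[1]$, which has the same objects as $\Sl$.

Thus $\Sl'$ is an $A_\infty$-category, and $\Sl(W,-)$ and $\Sl(-,W)$ are $A_\infty$-modules over $\Sl'$ for each object $W$. Furthermore, $H^*\Sl$ is a graded category. It is Hom-finite, because $A$ and $M_0$ are finite dimensional. We have an additive functor $\Psi\colon H^0\Sl'\to H^0\Sl$, which is the identity on objects.

\begin{Lemma}
\label{LemS}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $(X,\varepsilon)$ be an object of $\Sl$. Every homotopy equivalence $f\colon X'\to X$ in $\Pl$ lifts to an isomorphism $(X',\varepsilon')\to(X,\varepsilon)$ in $H^0\Sl$, for some $\varepsilon'$.
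\item[\rm(2)] The $A_\infty$-category $\Sl'$ is pretriangulated.
\item[\rm(3)] Every morphism of $H^0\Sl$ is isomorphic to one in the image of $\Psi$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). The component of arity $1$ of $d\eta$ vanishes, and $\eta_0(X)$ is a boundary. So $\eta_0(X')f$ is a boundary. Multiplication by $f$ is a quasiisomorphism $M(X',X')\to M(X',X)$. Hence $\eta_0(X')$ is a boundary, and some $\varepsilon'$ exists.

Now $m_1(f)$ is a cycle in $M[1]$. Changing $\varepsilon'$ by a cycle $c$ changes it by $\pm cf$. So we can make it a boundary, and $f$ lifts to a closed morphism. Composition with this lift is a quasiisomorphism on the subcomplexes $M[1]$ and on the quotients $\Pl$. So the lift is invertible in $H^0\Sl$.

Ad (2). The cocycle $\eta|_{\Pl'}$ extends to a cocycle on the category $\Tw\Pl'$ of twisted complexes, by inserting the twisted differentials in all positions; cf.\ \cite{Low}. Carry out the construction of $\Sl'$ with $\Tw\Pl'$ in place of $\Pl'$. The result contains $\Tw\Sl'$ as a full subcategory. In fact, the part in $\Pl'$ of the Maurer--Cartan equation defines an object of $\Tw\Pl'$, and the part in $M[1]$ is the equation for its $\varepsilon$. Each object of $\Tw\Pl'$ is homotopy equivalent to an object of $\Pl'$. By the argument for (1), each object of $\Tw\Sl'$ is therefore homotopy equivalent to an object of $\Sl'$.

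Ad (3). Let $g\colon V_K\to V'_K$ be the second component of the given morphism. It does not depend on the representative, and it is compatible with composition. Choose graded automorphisms $\alpha$ of $V_K$ and $\alpha'$ of $V'_K$ such that $\alpha g\alpha'^{-1}$ has entries in $\{0,1\}$. Apply (1) to the isomorphism $(1,\alpha,0)\colon(U,V,\alpha j)\to(U,V,j)$, and likewise to $\alpha'$. After conjugation by the resulting isomorphisms, our morphism is represented in $\Sl'$.
\end{proof}

\subsection{The weak bracket}

By Lemma~\ref{LemS}.(2), objects have shifts in $H^*\Sl'$, hence in $H^*\Sl$. Replacing objects by pairs consisting of an object and an integer, we may assume that the shift $\T$ is an automorphism and commutes with $\Psi$. Let $\C$ be the idempotent completion of $H^0\Sl$.

\begin{Proposition}
\label{PropExample}
The category $\C$ is weakly abelian. It has a weak bracket $(\bar\varphi,u,\bar z)$. It contains $A$, and on $A$ we have $\C^-=M_0$ and $u=\pm\gamma$, while $\Img\bar\varphi$ is the image of $K$.
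\end{Proposition}

\begin{proof}
Since $\Sl(W,-)$ and $\Sl(-,W)$ are modules over $\Sl'$, the functor $\Psi$ sends distinguished triangles to acyclic complexes. By Lemma~\ref{LemS}.(3), every morphism of $H^0\Sl$ occurs in an acyclic complex. So $H^0\Sl$ is weakly abelian. Hence so is $\C$, which is the category of bijectives in its Freyd category.

Each functor $H_i\colon(U,V,j,\varepsilon)\mapsto V_K^i$ is exact on these acyclic complexes, since on $\Sl'$ it comes from an $A_\infty$-functor. Any two weak kernels of a morphism factor over each other. So $H_i$, extended to $\C$, satisfies the assumption of Lemma~\ref{LemField}. Thus
\[
H^0Z\;=\;\prod_i\Hom_K(H_i-,H_i-)
\]
is negligible. Let $\bar\varphi$ be the composite $H^0Z\to H^0M\to H^{-1}\Sl=\C^-$.

Choose representatives $s(f)$ and homotopies $s(f,g)$ as in \S\ref{SecBrackets}, linearly and bilinearly. Let $u(f,g,h)\in H^{-1}\Sl$ be given by the usual formula for the triple product on the cohomology of an $A_\infty$-category. This is (\ref{EqMassey}), with the additional term $\pm m_3(s(f),s(g),s(h))$. The identities of arity at most $3$ show that this expression is closed, and that other choices change $u$ by a coboundary. They also reduce $\delta u$, modulo boundaries, to the Stasheff expression of arity $4$ on the four representatives. By (\ref{EqDefect}), we get $\delta u=\bar\varphi(\bar z)$, where $\bar z$ is induced by $\pm z$. Multilinear cochains extend to the idempotent completion, by multiplying their values with the two outer idempotents. So we have a weak cocycle on $\C$.

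Its pullback along $\Psi$ has $\bar z=0$. By independence of choices, this pullback is cohomologous to the image of the universal Toda bracket of $H^0\Sl'$, once the overall sign is fixed. Hence $c_{\Psi X}=1$ for the periodic $2$-pretriangle $X$ of each distinguished triangle of $H^0\Sl'$; cf.\ the proof of Theorem~A.(3). Every morphism of $\C$ becomes a morphism of $H^0\Sl$ after adding a zero morphism as a direct summand. By Lemma~\ref{LemS}.(3) and (K1), every $2$-pretriangle in $\C$ is thus stably isomorphic to some $\Psi X$. So $c$ is invertible.

Finally, consider the objects $(e,0)$, where $e\in A$. By Lemma~\ref{LemEta}, they span a copy of $A$ in $H^0\Sl$, on which $H^{-1}\Sl=M_0$. We may choose $s(f)=f$ and $s(f,g)=0$ for $f$ and $g$ in $A$. Then $u=\pm\gamma$ on $A$.
\end{proof}

\subsection{Proof of Theorem B}

By Theorem~A and (K3), the category $\C$ is Heller triangulated and Verdier triangulated. Assume that $u'$ is a universal Toda bracket for it. Let $w$ be the cocycle $u-u'$ with values in $\Coker\bar\varphi$. The form $\ev$ is defined on $(\Coker\bar\varphi)(\mathbf 0,\mathbf t)$. By (\ref{EqOne}), Lemma~\ref{LemM0} and Proposition~\ref{PropExample},
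\[
\ev w(\Phi)\;=\;\pm1\;.
\]
Let $d_1,d_2,d_3$ be the differentials of the total complex of the cube $\Phi$. This is a Koszul complex from $\mathbf 0$ to $\mathbf t$. Its matrix entries are $0$ or $\pm x_i$ with $i\le3$, and $\ev$ vanishes on left and right multiples of these. By Lemma~\ref{LemCompare},
\[
\ev w(d_1,d_2,d_3)\;=\;0\;.
\]

We \emph{claim} that $\ev w(d_1,d_2,d_3)=\pm\ev w(\Phi)$, which gives a contradiction.

Let $\B$ be the additive hull of the $\Z$-linear category of the poset $\{0,1\}^3$. The cube $\Phi$ defines an additive functor $\B\to\C$. Let $E$ be the bimodule over $\B$ with value $k$ at $(\mathbf 0,\mathbf t)$, and with value $0$ at all other pairs of vertices. Then $\ev$ defines a morphism from the pullback of $\Coker\bar\varphi$ to $E$. So $\ev w$ is a cocycle on $\B$ with values in $E$.

Since $E$ vanishes at the pairs $(e,e)$, we have $\Hom(\B\otimes\Z/2,E)=0$. By Lemma~\ref{LemML}, our cocycle is cohomologous to a trilinear one. By Morita invariance, we may take the latter to be extended from the poset by matrix multiplication. For such a cocycle the claim holds, since the Koszul signs along a maximal path multiply to the sign of its permutation, up to a common factor. On coboundaries, both sides vanish. This proves the \emph{claim}.\qed

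\section{No level determines the next}

Fix a field $k$ and $n\ge2$. In this section, dg categories are $\Z/2$-graded.

\subsection{A scalar that distinguishes two lengths}

Let $O:=k[[x]]$. Let $\Pl$ now denote the dg category of matrix factorisations of $x^{n+2}$ over $O$. Then $H^0\Pl$ is the stable category of finitely generated modules over $O/x^{n+2}$. It is equivalent to the category of perfect $\Pl$-modules. Its indecomposable objects are
\[
X_i\;:=\;\bigl(O\xrightarrow{x^i}O\xrightarrow{x^{n+2-i}}O\bigr)\;,\qquad1\le i\le n+1\;.
\]
Let $G$ be their direct sum.

Let $\DD_r$ be the derived category of chains of length $r$ of dg $\Pl$-modules. For two such chains $U$ and $V$, the derived morphism complex is the fibre of
\[
\bigoplus_i\mathrm{RHom}(U_i,V_i)\;\to\;\bigoplus_i\mathrm{RHom}(U_i,V_{i+1})\;.
\]
So the functor from $\DD_r$ to chains in $\DD(\Pl)$ is full, and the composite of two pointwise zero morphisms in $\DD_r$ is zero.

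\begin{Lemma}
\label{LemLattice}
\leavevmode
\begin{itemize}
\item[\rm(1)] Each chain of length $n$ in $H^0\Pl$ is isomorphic to a chain of matrix factorisations on which multiplication by $x^n$ is zero in $\DD_n$.
\item[\rm(2)] Let $X$ be the chain $X_1\to\dots\to X_{n+1}$ with morphisms $(1,x)$. Multiplication by $x^n$ on $X$ is nonzero in $\DD_{n+1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Ad (1). After adding free summands, we may represent the chain by inclusions of modules over $O/x^{n+2}$. Present the last module by a free $O$-module and take preimages. We get lattices
\[
L_0\subseteq L_1\subseteq\dots\subseteq L_n\subseteq x^{-(n+2)}L_0\;,
\]
and the chain is given by the factorisations $L_0\hookrightarrow L_i\xrightarrow{x^{n+2}}L_0$.

Put $L_{i+n+1}:=x^{-(n+2)}L_i$ for all $i\in\Z$, and let $S_i:=\sum_{j\le i}x^jL_j$. This is an increasing sequence of lattices with $S_{i-n-1}=xS_i$. For $0\le j\le n$, choose a subset $B_j\subseteq L_j$ such that $x^jB_j$ gives a $k$-basis of $S_j/S_{j-1}$. Since $S_{-1}=xS_n$, the sets $x^jB_j$ together form an $O$-basis of $S_n$. For $0\le i\le n$, we have
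\[
S_i\;=\;\bigoplus_{j\le i}x^jOB_j\;\oplus\;\bigoplus_{j>i}x^{j+1}OB_j\;.
\]
Let
\[
F_i\;:=\;\bigoplus_{j\le i}OB_j\;\oplus\;\bigoplus_{j>i}x^{n+2}OB_j\;\subseteq\;L_i\;.
\]
Then $x^nL_i\subseteq x^{n-i}S_i\subseteq F_i$, because $n-i+j+1\ge n+2$ for $j>i$. So multiplication by $x^n$ factors over the chain of factorisations $F_0\hookrightarrow F_i\to F_0$. Each of these is a sum of copies of $(1,x^{n+2})$ and $(x^{n+2},1)$, hence contractible.

Ad (2). Assume the contrary. Then there are nullhomotopies $(a_i,b_i)$ of $x^n$ on $X_i$, so that
\[
x^ia_i+x^{n+2-i}b_i\;=\;x^n\;,
\]
which commute with the morphisms $X_i\to X_{i+1}$ up to boundaries. One component of the latter condition reads $a_i\equiv xa_{i+1}$ modulo $x^{n+1-i}$. So the class of $x^ia_i$ modulo $x^{n+1}$ does not depend on $i$. For $i=1$ it is $x^n$, and for $i=n+1$ it is $0$. This is a contradiction.
\end{proof}

\subsection{From the scalar to a transformation}

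The scalar $x^n$ is zero in $H^0\Pl$, by Lemma~\ref{LemLattice}.(1). We replace it by a transformation that is visible there.

Consider the dg bimodule $J(U,V):=\Hom_k(\Pl(V,G),\Pl(U,G))$. Composition gives a morphism $\Pl\to J$. Complete it to a triangle
\[
J[-1]\;\xrightarrow{\iota}\;M\;\xrightarrow{\pi}\;\Pl\;\to\;J
\]
in the derived category of bimodules. We read bimodules as exact functors $V\mapsto JV=J(-,V)$, etc.

In $\DD(\Pl)$, we have $JV\cong\Hom_k(H^*\Pl(V,G),k)\otimes_kG$, naturally in $V\in H^0\Pl$. So $J$ sends every chain to a finite sum of intervals. Moreover, $V\to JV$ is a coretraction, since $V$ is a summand of a sum of copies of $G$. Hence $\pi_V=0$, and $\iota_V$ is a retraction.

By adjunction, the morphisms $\Pl\to J$ in the derived category of bimodules form the group $H^0\Pl(G,G)$, which is annihilated by $x^n$. So there is a morphism
\[
\xi\colon\Pl\to M\qquad\text{with}\qquad\xi\pi=x^n\;.
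\]

\begin{Lemma}
\label{LemXi}
For a chain $V$ in $H^0\Pl$, consider $\xi_V\colon V\to MV$ as a morphism of chains in $\DD(\Pl)$. It factors over a finite sum of intervals if $V$ has length $n$. It does not do so if $V=X$.
\end{Lemma}

\begin{proof}
Let $V$ have length $n$, represented as in Lemma~\ref{LemLattice}.(1). Then $\xi_V\pi_V=0$ in $\DD_n$. So $\xi_V$ factors over $JV[-1]$, which is a sum of intervals as a chain in $\DD(\Pl)$.

We \emph{claim} that each morphism $U_{[i,j]}\to MX$ of chains in $\DD(\Pl)$ lifts along $\iota_X$. Put $X_{n+2}:=0$. Such a morphism amounts to a morphism $U\to MX_i$ whose composite to $MX_{j+1}$ is zero. It factors over $MW$, where $W$ is the fibre of $X_i\to X_{j+1}$. Since $\iota_W$ is a retraction, it lifts to $JW[-1]$. The resulting morphism $U\to JX_i[-1]$ has composite zero to $JX_{j+1}[-1]$. This proves the \emph{claim}.

Assume that $\xi_X$ factors over a finite sum of intervals. By the claim and by fullness, we get $\xi_X=\alpha\iota_X+\nu$ in $\DD_{n+1}$, for some $\alpha$ and some pointwise zero $\nu$. Since $\pi_X$ is pointwise zero as well, $x^n=\xi_X\pi_X=\nu\pi_X=0$. This contradicts Lemma~\ref{LemLattice}.(2).
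\end{proof}

\subsection{Proof of Theorem C}

Let $\Rl:=\Pl\ltimes M$ be the trivial extension, and let $\C$ be its perfect derived category. It is Hom-finite, since the morphism complexes of $\Rl$ have finite dimensional cohomology. It is algebraic \cite{Ke2}, so up to equivalence it is the stable category of a Frobenius category.

In the derived category of $\Rl$-bimodules, consider the composite
\[
\Rl\;\to\;\Pl\;\xrightarrow{\xi}\;M\;\to\;\Rl\;.
\]
It induces a natural endomorphism $\zeta$ of the identity functor of $\C$. We have $\zeta^2=0$, since $M\to\Rl\to\Pl$ is zero.

Let $V$ be a chain of length $n$ in $\C$. Then $\zeta_V$ factors over $\xi_{V'}$, where $V':=V\otimes^{\mathbf L}_\Rl\Pl$. By Lemma~\ref{LemXi}, it factors over a finite sum of intervals in $\DD(\Rl)$. A morphism $V\to U_{[i,j]}$ factors over $W_{[i,j]}$, where $W\in\C$ is the cone of $V_{i-1}\to V_j$ and $V_0:=0$. So $\zeta_V$ factors over a split chain in $\C$.

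Now let $V:=X\otimes^{\mathbf L}_\Pl\Rl$, of length $n+1$. Its restriction to $\Pl$ is $X\oplus MX$, and $\xi_X$ is a component of the restriction of $\zeta_V$. By Lemma~\ref{LemXi}, the morphism $\zeta_V$ does not factor over a split chain.

By (K1), pointwise application of $\zeta$ is therefore stably zero on all $n$-pretriangles, and stably nonzero on some $(n+1)$-pretriangle. It is also stably zero on $m$-pretriangles for $m<n$, as these are restrictions of $n$-pretriangles.

Given a Heller triangulation $\vartheta$ and $\lambda\in k$, define
\[
\vartheta^\lambda_P\;:=\;\vartheta_P\cdot(1+\lambda\,\zeta_{\T P})
\]
for each pretriangle $P$. The second factor is invertible and natural in $P$. It commutes with all operations, because $\zeta$ is natural and hence compatible with direct sums. So $\vartheta^\lambda$ is a Heller triangulation. We have $\vartheta^\lambda_m=\vartheta_m$ for $m\le n$, and the $\vartheta^\lambda_{n+1}$ are pairwise distinct.\qed

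\appendix
\section{A lemma on nonadditive cochains}

The following comparison is a standard consequence of the calculation of the Mac Lane homology $\HML_*(\Z)$. We include the argument in the form we need.

The group $\HML_q(\Z)$ is $\Tor_q$ of the functors $\Hom(\Z,-)$ and $\Hom(-,\Z)$ over the linearised category of finitely generated free abelian groups. It is $\Z$ for $q=0$, it is $\Z/i$ for $q=2i-1$, and it is zero for even $q>0$. This goes back to \textsc{B\"okstedt}; see \cite[Ch.~13]{Lo} and \cite{FP}.

Let $\B$ be an additive category whose morphism groups are finitely generated and free. Let $Q$ be the bar complex of projective bimodules with
\[
Q_q\;:=\;\bigoplus_{U_0,\dots,U_q}\B(-,U_0)\otimes\bar\Z\B(U_0,U_1)\otimes\dots\otimes\bar\Z\B(U_{q-1},U_q)\otimes\B(U_q,-)\;,
\]
augmented to $\B$. For a bimodule $E$, the complex $\Hom(Q,E)$ consists of the cochains of \S\ref{SecBrackets}. Let $Q\to Q'$ be the truncation that retains the homology in degrees at most $4$.

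\begin{Lemma}
\label{LemML}
In the derived category of bimodules, the fibre of $Q'\to\B$ is $(\B\otimes\Z/2)[3]$. In particular, if $\Hom(\B\otimes\Z/2,E)=0$, then each $3$-cocycle with values in $E$ is cohomologous to a trilinear one.
\end{Lemma}

\begin{proof}
The complex $Q(V,U)$ calculates $\Tor$ of $\B(V,-)$ and $\B(-,U)$ over the linearised category $\bar\Z\B$.

On finitely generated free abelian groups, resolve the identity functor by sums of the projective functors $\bar\Z\Hom(\Z^r,-)$. Tensoring this resolution with $\Hom(-,\Z)$ gives a complex $C$ of free abelian groups with homology $\HML_*(\Z)$. Precomposing it with $\B(V,-)$ gives a projective resolution of $\B(V,-)$ by sums of functors $\bar\Z\B(V^{\oplus r},-)$. Tensoring the latter with the additive functor $\B(-,U)$ gives $\B(V,U)\otimes C$, naturally in $U$ and $V$.

Hence $H_qQ\cong\B\otimes\HML_q(\Z)$, which proves the first assertion. The second follows from the resulting exact sequence
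\[
\HH^3(\B,E)\;\to\;H^3\Hom(Q,E)\;\to\;\Hom(\B\otimes\Z/2,E)\;.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Am} \textsc{Amiot, C.}, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull.\ Soc.\ Math.\ France 135 (2007), 435--474.

\bibitem{BD} \textsc{Baues, H.-J.; Dreckmann, W.}, \emph{The cohomology of homotopy categories and the general linear group}, K-Theory 3 (1989), 307--338.

\bibitem{BM} \textsc{Baues, H.-J.; Muro, F.}, \emph{The characteristic cohomology class of a triangulated category}, arXiv:math/0505540.

\bibitem{CO} \textsc{Canonaco, A.; Ornaghi, M.}, \emph{New examples of non-Fourier-Mukai exact functors via non-isomorphic octahedra}, arXiv:2601.21559.

\bibitem{CIL} \textsc{Chen, X.-W.; Ivanov, S.~O.; Liu, J.; Lu, X.-S.; Sosnilo, V.; Zhang, C.}, \emph{Pretriangulated categories failing (TR4)}, arXiv:2608.09777.

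\bibitem{DM} \textsc{D\'{\i}az Cabrera, J.; Muro, F.}, \emph{A cohomology operation encoding the octahedral axiom}, arXiv:2610.35232.

\bibitem{ES} \textsc{Erdmann, K.; Snashall, N.}, \emph{Preprojective algebras of Dynkin type, periodicity and the second Hochschild cohomology}, CMS Conf.\ Proc.\ 24 (1998), 183--193.

\bibitem{Es} \textsc{Esentepe, \"O.}, \emph{The cohomology annihilator of a curve singularity}, J.\ Algebra 541 (2020), 359--379.

\bibitem{FP} \textsc{Franjou, V.; Pirashvili, T.}, \emph{On the Mac Lane cohomology for the ring of integers}, Topology 37 (1998), 109--114.

\bibitem{GS} \textsc{Groth, M.; \v{S}\v{t}ov\'{\i}\v{c}ek, J.}, \emph{Abstract representation theory of Dynkin quivers of type A}, Adv.\ Math.\ 293 (2016), 856--941.

\bibitem{He} \textsc{Heller, A.}, \emph{Stable homotopy categories}, Bull.\ Amer.\ Math.\ Soc.\ 74 (1968), 28--63.

\bibitem{JP} \textsc{Jibladze, M.; Pirashvili, T.}, \emph{Cohomology of algebraic theories}, J.\ Algebra 137 (1991), 253--296.

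\bibitem{Ke1} \textsc{Keller, B.}, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl.\ 3 (2001), 1--35.

\bibitem{Ke2} \textsc{Keller, B.}, \emph{On differential graded categories}, Proc.\ ICM Madrid 2006, vol.~II, 151--190.

\bibitem{K} \textsc{K\"unzer, M.}, \emph{Heller triangulated categories}, Homology Homotopy Appl.\ 9 (2007), 233--320; arXiv:math/0508565.

\bibitem{K2} \textsc{K\"unzer, M.}, \emph{Nonisomorphic Verdier octahedra on the same base}, arXiv:0708.0151.

\bibitem{Lo} \textsc{Loday, J.-L.}, \emph{Cyclic homology}, 2nd ed., Springer Grundlehren 301, 1998.

\bibitem{Low} \textsc{Lowen, W.}, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, Compos.\ Math.\ 144 (2008), 1557--1580.

\bibitem{Mu} \textsc{Muro, F.}, \emph{The first obstructions to enhancing a triangulated category}, Math.\ Z.\ 296 (2020), 719--759.

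\bibitem{MSS} \textsc{Muro, F.; Schwede, S.; Strickland, N.}, \emph{Triangulated categories without models}, Invent.\ Math.\ 170 (2007), 231--241.

\bibitem{RV} \textsc{Rizzardo, A.; Van den Bergh, M.}, \emph{A $k$-linear triangulated category without an enhancement}, Ann.\ of Math.\ 191 (2020), 393--437.

\bibitem{RVN} \textsc{Rizzardo, A.; Van den Bergh, M.; Neeman, A.}, \emph{An example of a non-Fourier--Mukai functor between derived categories of coherent sheaves}, Invent.\ Math.\ 216 (2019), 927--1004.

\bibitem{Zh} \textsc{Zhang, C.}, \emph{A nontopological triangulated category which is $\theta$-dg enhanced}, arXiv:2610.25198.

\end{thebibliography}
\end{document}
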